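# A short proof of gap universality for random band matrices of macroscopic width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgade, Erdős, Yau and Yin proved that the bulk eigenvalue gaps of an $N\times N$ band matrix of width comparable to $N$ are universal, for each fixed label and with a polynomial rate. We give a short proof. The only random matrix results it quotes are the local semicircle law, with rigidity, and Dyson's stochastic differential equation. The band structure is handled by one integration by parts. The relaxation of a single gap follows from an elementary Poincaré inequality.

## 1. The theorem and what is new

Let $H=(h_{ij})$ be a real symmetric $N\times N$ matrix whose entries are centered and independent for $i\le j$. Put $s_{ij}=\mathbb E|h_{ij}|^2$ and $S=(s_{ij})$. Call $H$ **admissible** if, for positive constants $L,c_0,C_0,C_1,\dots$ independent of $N$,
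$$\sum_j s_{ij}=1,\qquad s_{ij}\le \frac{C_0}{N},\qquad (S^L)_{ij}\ge\frac{c_0}{N},\qquad \mathbb E|h_{ij}|^q\le C_q s_{ij}^{q/2}\quad(q\ge1).$$
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues and let $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. The GOE has variances $(1+\delta_{ij})/N$.

**Theorem 1.** *Let $H$ be admissible, $\kappa>0$, $n\ge1$ and $O\in C_c^\infty(\mathbb R^n)$. For every integer $k\in[\kappa N,(1-\kappa)N]$,*
$$\Big|(\mathbb E^H-\mathbb E^{\rm GOE})\,O\big(N\rho(\lambda_k)(\lambda_{k+1}-\lambda_k),\dots,N\rho(\lambda_k)(\lambda_{k+n}-\lambda_{k+n-1})\big)\Big|\le CN^{-1/500}.$$
*Here $C$ depends only on $\kappa$, $O$ and the admissibility constants. The same holds, with the GUE, for complex Hermitian $H$ with $\mathbb Eh_{ij}^2=0$ for $i\ne j$.*

This contains the main theorem, Theorem 2.1, of [BEYY]. There $N=2pW$ with $p$ fixed, the rows of $S$ sum to one, and $h_{ij}=0$ when the periodic distance $|i-j|$ exceeds $2W$. Inside the band, $c/W\le s_{ij}\le C/W$ and $\sqrt W h_{ij}$ is uniformly subgaussian.

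Only the condition on $S^L$ needs checking. Any two sites are joined by $p$ steps of length at most $W$. Each intermediate site can be moved by less than $W/2$ while all steps stay inside the band. Hence $(S^p)_{ij}\ge (W/2)^{p-1}(c/W)^p\ge c_0/N$.

### Previous work

T. Shcherbina [S] treated complex Gaussian block matrices. The proof in [BEYY] uses a mean-field reduction, an uncertainty principle, a local law for generalized resolvents, the eigenvector moment flow, and the universality and level repulsion theorems of Landon and Yau [LY]. That method was extended to $W\gg N^{3/4}$ in [BYY].

Xu, Yang, Yau and Yin [XYYY] observed that quantum unique ergodicity (QUE) allows one to add a small mean-field Gaussian matrix directly. Combined with multi-resolvent estimates, this gives universality of correlation functions for $W\gg N^{1/2}$ [YY, ER2]. The loop equation method of Bourgade and Huang [BH] avoids dynamics, but its convergence criterion gives neither a fixed label nor a rate.

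The shortest route to Theorem 1 that I know from this literature needs three things beyond the local law:

1. QUE for Wigner-type matrices [ER1], proved by a characteristic flow and a hierarchy of master inequalities.
2. The comparison of [XYYY], applied to the regularized eigenvalues of [LLM].
3. Relaxation of single gaps under Dyson Brownian motion, proved by De Giorgi–Nash–Moser theory [EY, LY] or by Bourgade's maximum principle argument [B].

### What is new

The contribution is the proof. We prove all three steps in full, and replace the first and third by short computations.

* **Lemma 2** is a weak form of QUE. In a suitable norm, the error from one integration by parts is controlled by the square root of the quantity being estimated. The inequality closes at once, with no flow, hierarchy or high moment expansion.
* **Proposition 3** is a compact version of the second step. Its ideas are those of [XYYY] and [LLM].
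* **Proposition 4** proves single gap relaxation by showing that one weighted variance decays. It needs no level repulsion, finite speed of propagation or parabolic regularity theorem.

Bounding eigenvector overlaps through self-improving two-resolvent estimates, and bounding $|G|$ by an integral of $\operatorname{Im}G$, are ideas of Cipolloni, Erdős and Schröder [CES]. The coupling in Section 5 is from [BEYY2], and identity (19) is a form of Bourgade's advection equation [B]. The QUE theorem of [BEYY] comes out as a by-product. No exponent is optimized.

## 2. Tools

We treat the real case until Section 6, and take $N$ large.

Write $X\prec Y$, or $X=O_\prec(Y)$, if $\mathbb P(|X|>N^\varepsilon Y)\le N^{-D}$ for all $\varepsilon,D>0$ and large $N$, uniformly in the parameters. Whenever we take the expectation of such a bound, the variables have polynomially bounded second moments, so the exceptional event is negligible.

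Put $G(z)=(H-z)^{-1}$, $\operatorname{Im}G=(G-G^*)/2\mathrm i$ and $|G|=(G^*G)^{1/2}$. The Stieltjes transform $m$ of $\rho$ satisfies $z+m=-1/m$ and $|m|\le1$. It extends smoothly from the upper half-plane to $(-2,2)$, where $m(x)=-x/2+\mathrm i\pi\rho(x)$. Define $\gamma_j$ by $\int_{-2}^{\gamma_j}\rho=j/N$.

### The two quoted results

**Local law** ([AEK, Theorem 1.7 and Corollary 1.11]; see also [EKYY]). Let $H$ be admissible and fix $\varepsilon>0$. Uniformly for $|\operatorname{Re}z|\le2-\varepsilon$, $N^{-1+\varepsilon}\le|\operatorname{Im}z|\le1$ and deterministic $w\in\mathbb C^N$ with $\|w\|_\infty\le1$,
$$\max_{i,j}|G_{ij}(z)|\prec1,\qquad \frac1N\sum_i w_i\big(G_{ii}(z)-m(z)\big)\prec\frac1{N|\operatorname{Im}z|}.\tag{1}$$
Moreover,
$$\lambda_j-\gamma_j\prec N^{-2/3}\ \text{ for all }j,\qquad \lambda_j-\gamma_j\prec N^{-1}\ \text{ for }\varepsilon N\le j\le(1-\varepsilon)N.\tag{2}$$
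These estimates predate [BEYY], which also takes the local law as given.

**Dyson's equation** ([AGZ, Section 4.3.1]). Let $Z_t$ be the symmetric matrix Brownian motion for which $Z_1$ is a GOE matrix. For any initial data $x_1\le\dots\le x_N$, the system
$$dx_j=\sqrt{2/N}\,d\beta_j+\frac1N\sum_{l\ne j}\frac{dt}{x_j-x_l},\tag{3}$$
driven by independent standard Brownian motions $\beta_j$, has a unique strong solution with $x_1<\dots<x_N$ for all $t>0$. Started from the spectrum of a matrix $X$, it has the law of the eigenvalue process of $X+Z_t$.

### Three elementary remarks

**The observable.** Fix $k$, put $E=\gamma_k$, and let
$$\Phi(H)=O\Big(\big(N\rho(E)(\lambda_{j+1}-\lambda_j)\big)_{k\le j<k+n}\Big).$$
Let $U$ be a GOE matrix multiplied by $\sqrt{N/(N+1)}$, independent of $H$. It is admissible. Since $O$ is smooth with compact support,
$$|O(\theta v)-O(v)|\le C|\theta-1|\qquad(v\in\mathbb R^n,\ \tfrac12\le\theta\le2).\tag{4}$$
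By (2) and (4), replacing $\rho(\lambda_k)$ by $\rho(E)$, or multiplying a matrix by $1+O(1/N)$, costs $O_\prec(1/N)$. So Theorem 1 follows from
$$\mathbb E\Phi(H)-\mathbb E\Phi(U)\prec N^{-1/400}.\tag{5}$$

**A positive majorant.** For $N^{-1+\varepsilon}\le y\le1$ put $R_y=(|H-E|+y)^{-1}$. From
$$\frac1{|x|+y}=\frac1{|x|+1}+\int_y^1\frac{dv}{(|x|+v)^2}\le1+\int_y^1\frac{dv}{x^2+v^2}$$
and (1), we get
$$R_y\le1+P_y,\quad\text{where } P_y=\int_y^1\operatorname{Im}G(E+\mathrm iv)\frac{dv}v,\qquad (R_y)_{ii}+(P_y)_{ii}\prec1.\tag{6}$$

**Integration by parts.** Let $\partial_{ij}$ be the derivative in the variable $h_{ij}=h_{ji}$. For smooth $f$, Taylor expansion at $h_{ij}=0$ gives
$$\big|\mathbb E\,h_{ij}f-s_{ij}\,\mathbb E\,\partial_{ij}f\big|\le\mathbb E\Big[\big(|h_{ij}|^3+s_{ij}|h_{ij}|\big)\sup|\partial_{ij}^2f|\Big].\tag{7}$$
The supremum is over the matrices obtained by replacing $h_{ij}$ with $\theta h_{ij}$, $0\le\theta\le1$. The factor in front of it is $O_\prec(N^{-3/2})$.

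We will always bound $\partial_{ij}^2f$ in terms of $\|G\|_{\max}=\max_{a,b}|G_{ab}|$, at points where $\|G\|_{\max}\prec N^{1/4}$. The supremum is then harmless. Indeed, the modified resolvent satisfies
$$\|\tilde G\|_{\max}\le\|G\|_{\max}+2|h_{ij}|\,\|G\|_{\max}\|\tilde G\|_{\max},$$
so $\|\tilde G\|_{\max}\le2\|G\|_{\max}$ outside a negligible event.

## 3. Eigenvectors are flat

Put $\eta=N^{-3/4}$ and $R=R_\eta$. Greek indices refer to an orthonormal eigenbasis of $H$, and $r_\alpha=(|\lambda_\alpha-E|+\eta)^{-1}$. Define the norm
$$\|X\|_R=\|R^{1/2}XR^{1/2}\|_{\rm HS}=\Big(\sum_{\alpha,\beta}r_\alpha r_\beta|X_{\alpha\beta}|^2\Big)^{1/2}.$$
It satisfies
$$\|X\|_R\le\|X\|\,\|R\|_{\rm HS},\qquad \|X\|_R\le\eta^{-1}\|X\|_{\rm HS}.\tag{8}$$
Also $\|R\|_{\rm HS}^2\le\eta^{-1}\operatorname{tr}R\prec N/\eta$ by (6).

**Lemma 2.** *Let $H$ be admissible, and let $B=\operatorname{diag}(b)$ be real and deterministic with $\sum_i b_i=0$ and $\|b\|_\infty\le C$. Then $\mathbb E\|B\|_R^2\prec N^{5/4}$.*

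*Proof.* Let $Q=\mathbb E\|B\|_R^2$. Take $z_1,z_2\in\{E\pm\mathrm iv:\eta\le v\le1\}$. Write $G_1,G_2$ and $m_1,m_2$ for the values of $G$ and $m$ at these points, and put $M=G_1BG_2$.

The expression $\operatorname{tr}(XBYB)$ is increasing in each of $X,Y\ge0$. So (6) gives
$$\|B\|_R^2=\operatorname{tr}(RBRB)\le\operatorname{tr}(P_\eta BP_\eta B)+O_\prec(N).$$
Expanding both factors $P_\eta$ into resolvents, we obtain
$$Q\prec N+\sup_{z_1,z_2}|\mathbb E\operatorname{tr}(BM)|.\tag{9}$$

The matrix with entries $(S^L)_{ij}-c_0/N$ is entrywise nonnegative and has row sums $1-c_0$. Hence $S^L$ contracts vectors of sum zero by the factor $1-c_0$ in $\ell^\infty$. The vector
$$a=m_1\sum_{q\ge0}(m_1m_2S)^qb$$
therefore satisfies $\|a\|_\infty\le C$. Since $z_1+m_1=-1/m_1$, it solves
$$(z_1+m_1)a+m_2Sa=-b.\tag{10}$$
Let $A=\operatorname{diag}(a)$. From $(H-z_1)M=BG_2$ we get
$$\sum_{i,j}a_ih_{ij}M_{ji}=z_1\operatorname{tr}(AM)+\operatorname{tr}(ABG_2).\tag{11}$$
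The last term is $O_\prec(N)$. We apply (7) on the left, using
$$-\partial_{ij}M_{ji}=(G_1)_{jj}M_{ii}+(G_2)_{ii}M_{jj}+\mathbf 1_{i\ne j}(G_1+G_2)_{ji}M_{ji}.\tag{12}$$

Each term of $\partial_{ij}^2M_{ji}$ is an entry of $M$ times two resolvent entries. Cauchy–Schwarz and the identity $GG^*=\operatorname{Im}G/\operatorname{Im}z$ give
$$\|M\|_{\max}\le C\eta^{-1}\big(\|G_1\|_{\max}\|G_2\|_{\max}\big)^{1/2}.$$
So the errors from (7) sum to $O_\prec(N^2N^{-3/2}\eta^{-1})=O_\prec(N^{5/4})$.

In (12), write each diagonal resolvent entry as $m_1$ or $m_2$ plus a remainder. Then (10) and (11) yield
$$\mathbb E\operatorname{tr}(BM)=\mathbb E\operatorname{tr}\big((D+D')M\big)+O_\prec(N^{5/4}),\tag{13}$$
where $D$ is diagonal and
$$D_{ii}=\sum_js_{ij}\Big[a_i\big((G_1)_{jj}-m_1\big)+a_j\big((G_2)_{jj}-m_2\big)\Big],\qquad D'_{ij}=\mathbf 1_{i\ne j}\,a_is_{ij}(G_1+G_2)_{ji}.$$

By (1), $\|D\|\prec(N\eta)^{-1}$. Since $|G_1|,|G_2|\le\sqrt2R$, we have $\|D'\|_{\rm HS}\le CN^{-1}\|R\|_{\rm HS}$. The two bounds in (8) now give
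$$\|D+D'\|_R\prec\frac{\|R\|_{\rm HS}}{N\eta}\prec N^{5/8}.$$
By Cauchy–Schwarz in the eigenbasis,
$$\big|\operatorname{tr}\big((D+D')G_1BG_2\big)\big|\le2\|D+D'\|_R\|B\|_R\prec N^{5/8}\|B\|_R.$$
With (9) and (13), this shows $Q\prec N^{5/4}+N^{5/8}Q^{1/2}$. Hence $Q\prec N^{5/4}$. ∎

## 4. Adding a Gaussian component

Put $T=N^{-9/10}$ and $H_t=\sqrt{1-t}\,H+\sqrt t\,U$. These matrices are admissible, uniformly for $0\le t\le1/2$.

**Proposition 3.** *Uniformly for $0\le t\le2T$, we have $\mathbb E\Phi(H_t)-\mathbb E\Phi(H)\prec N^{-1/400}$.*

*Proof.* Here eigenvalues, resolvents and the operators $R_y$ are those of $H_t$. Set
$$K=N^{1/400},\qquad \ell=K/N,\qquad \nu=1/(K^2N),\qquad I=[E-\ell,E+\ell].$$
For $z\in I\pm\mathrm i\nu$, $y\ge\ell$ and real $\lambda$, we have $|\lambda-E|+y\le|\lambda-z|+2y\le(3y/\nu)|\lambda-z|$. Together with (6) at $y=\ell$, this gives, simultaneously for all such $z$,
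$$|G(z)|\le\frac{3y}\nu R_y,\qquad \|G(z)\|_{\max}\le\max_i|G(z)|_{ii}\prec K^3.\tag{14}$$

**Step 1: smoothing the gaps.** Let $\mathcal N_x=\#\{\alpha:\lambda_\alpha\le x\}$. Fix a smooth $\phi$ supported in $(-1,1)$ with $\phi(0)=1$. By (2), outside a negligible event $\lambda_k,\dots,\lambda_{k+n}$ lie in $I$. Then, for $k\le j<k+n$,
$$\lambda_{j+1}-\lambda_j=\int_I\phi(\mathcal N_x-j)\,dx.$$
Define the following smooth functions of the matrix:
$$f_x=\sum_\alpha\Big(\frac12+\frac1\pi\arctan\frac{x-\lambda_\alpha}\nu\Big),\qquad \Delta_j=N\int_I\phi(f_x-j)\,dx,$$
$$F=O\big(\rho(E)\Delta_k,\dots,\rho(E)\Delta_{k+n-1}\big).$$
We have the elementary bounds
$$|f_x-\mathcal N_x|\le\sum_\alpha\frac\nu{|x-\lambda_\alpha|+\nu},\qquad \int_I\frac{dx}{|x-\lambda|+\nu}\le\frac{C\ell\log N}{|\lambda-E|+\ell}.$$
They imply
$$F(H_t)-\Phi(H_t)\prec N\nu\ell\operatorname{tr}R_\ell\prec K^{-1}.\tag{15}$$

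For $i\ne j$ and $G=G(x+\mathrm i\nu)$,
$$\partial_{ij}f_x=-\frac2\pi\operatorname{Im}G_{ij},\qquad \partial_{ij}^2f_x=\frac2\pi\operatorname{Im}\big(G_{ii}G_{jj}+G_{ij}^2\big),\tag{16}$$
and $\partial_{ii}f_x=-\frac1\pi\operatorname{Im}G_{ii}$. As $N|I|=2K$, the chain rule and (14) give, for $q\le3$ and all $i,j$,
$$|\partial_{ij}^qF|\le CK^q\sup_{x\in I}\|G(x+\mathrm i\nu)\|_{\max}^q\prec K^{4q}.$$

**Step 2: differentiating in $t$.** Let $\sigma_{ij}=\frac{1+\delta_{ij}}{N+1}-s_{ij}$. Gaussian integration by parts for $U$, and (7) for $H$, give
$$\begin{aligned}\frac d{dt}\mathbb EF(H_t)&=\frac12\sum_{i\le j}\mathbb E\Big[\Big(\frac{U_{ij}}{\sqrt t}-\frac{h_{ij}}{\sqrt{1-t}}\Big)(\partial_{ij}F)(H_t)\Big]\\&=\frac12\,\mathbb E\sum_{i\le j}\sigma_{ij}(\partial_{ij}^2F)(H_t)+O_\prec(K^{12}N^{1/2}).\end{aligned}\tag{17}$$
The rows of $\sigma$ sum to zero. So each matrix $B_i=\operatorname{diag}(N\sigma_{i1},\dots,N\sigma_{iN})$ satisfies the hypotheses of Lemma 2.

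By the chain rule, $\partial_{ij}^2F$ is a sum of integrals of $\partial_{ij}f_x\,\partial_{ij}f_{x'}$ and $\partial_{ij}^2f_x$ against signed measures on $I^2$ and $I$. These measures have total variation $O(K^2)$ and do not depend on $i,j$. Hence (16) gives
$$\Big|\sum_{i\le j}\sigma_{ij}\partial_{ij}^2F\Big|\le\frac{CK^2}N\sum_i\sup_{z,z'}\Big(\big|(G(z)B_iG(z'))_{ii}\big|+\big|G_{ii}(z)\operatorname{tr}(B_iG(z))\big|\Big)+O_\prec(K^8).\tag{18}$$
Here $z,z'$ range over $I\pm\mathrm i\nu$, and the last error accounts for the terms $i=j$.

**Step 3: using flatness.** Let $B=B_i$. Cauchy–Schwarz in the eigenbasis, and (14) with $y=\eta$, give
$$\big|(G(z)BG(z'))_{ii}\big|\le\big(|G(z)|_{ii}\,|G(z')|_{ii}\big)^{1/2}\,\frac{3\eta}\nu\|B\|_R\prec K^5N^{1/4}\|B\|_R.$$
Next, let $w=E+\mathrm i\eta$ and write $G(z)=G(w)+(z-w)G(z)G(w)$. Since $B$ is traceless, (1) gives $\operatorname{tr}(BG(w))\prec\eta^{-1}$. Since $r_\alpha|B_{\alpha\alpha}|\le\|B\|_R$, we get
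$$\operatorname{tr}(BG(z))\prec\eta^{-1}+\eta\|B\|_R\operatorname{tr}|G(z)|\prec N^{3/4}+K^3N^{1/4}\|B\|_R.$$
Both bounds hold simultaneously in $z,z'$.

Lemma 2, applied to $H_t$, gives $\mathbb E\|B_i\|_R\prec N^{5/8}$. So the derivative (17) is $O_\prec(K^8N^{7/8})$. Its integral over a time at most $2T$ is $O_\prec(K^{-2})$. Together with (15), this proves the proposition. ∎

## 5. Relaxation of a single gap

**Proposition 4.** *There is a deterministic $s\in[0,2T]$ with $|\mathbb E\Phi(H_s)-\mathbb E\Phi(U)|\le CN^{-1/400}$.*

*Proof.* Let $x(t)$ and $x'(t)$ solve (3), starting from the spectra of $H$ and $U$. Use the same Brownian motions for both, independent of $H$ and $U$. Put $\theta_t^2=1+t(N+1)/N$. For fixed $t\le T$:

* $x(t)$ has the law of the spectrum of $\theta_tH_s$, where $s=1-\theta_t^{-2}\le2T$;
* $x'(t)$ has the law of the spectrum of $\theta_tU$.

We work on $[T/2,T]$, where no particles collide. Put $u_j=N(x_j-x_j')$, and for $j\neq l$ put
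$$\xi_{jl}=x_j-x_l,\qquad \zeta_{jl}=x_j'-x_l',\qquad d_{jl}=\frac{(\xi_{jl}-\zeta_{jl})^2}{\xi_{jl}\zeta_{jl}}\ge0.$$
Thus $u_j-u_l=N(\xi_{jl}-\zeta_{jl})$. Our goal is to show that $u_{j+1}-u_j$ is small for $k\le j<k+n$. Define the symmetric operators
$$(\mathcal Lw)_j=\frac1N\sum_{l\ne j}\frac{w_l-w_j}{\xi_{jl}\zeta_{jl}},\qquad(\mathcal L_0w)_j=\frac1N\sum_{l\ne j}\frac{w_l-w_j}{\xi_{jl}^2}.$$
Subtracting the two copies of (3) gives
$$\frac{du_j}{dt}=(\mathcal Lu)_j,\qquad \frac{d(u_j^2)}{dt}=(\mathcal Lu^2)_j-N\sum_{l\ne j}d_{jl}.$$

We average against a shrinking Poisson kernel. Set
$$\mu=\pi\rho(E)\le1,\qquad \delta=N^{-1/100},\qquad y_*=\frac1{N\delta},\qquad\Lambda=N^{1/2000},$$
$$y=y_*+\mu(T-t),\qquad z=E(1+t/2)+\mathrm iy.$$
Then $\dot z=-m(E)$ and $1/(Ny)\le\delta$. Define
$$g_j=\frac1{x_j-z},\qquad r_j=|x_j-z|,\qquad p_j=\operatorname{Im}g_j=\frac y{r_j^2},\qquad\langle w\rangle=\frac1N\sum_jp_jw_j.$$
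The variance and the dissipation are
$$V=\langle1\rangle\langle u^2\rangle-\langle u\rangle^2\ge0,\qquad\mathcal D=\sum_{j\ne l}p_jd_{jl},$$
where the sum is over ordered pairs.

**Step 1: a priori bounds.** With probability at least $1-N^{-10}$, the following hold for all $t\in[T/2,T]$:

* (a) $\big|\frac1N\sum_jg_j-m(E)\big|\le\Lambda\delta$;
* (b) $|u_j|\le\Lambda r_j/y$ for all $j$;
* (c) $\langle u^2\rangle\le\Lambda$;
* (d) $|x_j-\operatorname{Re}z|+|x_j'-\operatorname{Re}z|\le\Lambda/N$ for $k\le j\le k+n$.

At a fixed time they hold with $O_\prec(1)$ in place of $\Lambda$, for the following reasons. Bound (a) is (1) for $H_s$ at the point $z/\theta_t=E+O(T)$. Bound (d) follows from (2) and $\theta_t=1+t/2+O(1/N)$. For (b) and (c), use (2) in two cases. If $\kappa N/2\le j\le(1-\kappa/2)N$, then $u_j\prec1$ and $r_j\ge y$. Otherwise $u_j\prec N^{1/3}$ and $r_j\ge c$, which suffices because $y\le N^{-2/3}$.

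A union bound on a time grid of mesh $N^{-100}$ extends the bounds to all times. This works because each of $x$ and $x'$ is distributed as an eigenvalue process whose increments are bounded by $\|Z_t-Z_{t'}\|$.

Let $\tau$ be the infimum of the times in $[T/2,T]$ at which one of (a)–(d) fails, with $\tau=T$ if none fails. From now on $t<\tau$. Then $\langle1\rangle=\mu+O(\Lambda\delta)$, and $\langle|u|^q\rangle\le2\Lambda$ for $q=0,1,2$.

**Step 2: the variance dissipates.** Using $g_l-g_j=\xi_{jl}g_jg_l$ twice, we find
$$\frac{g_l-g_j}{\xi_{jl}^2}=\frac{g_j^2}{\xi_{jl}}+g_j^2g_l.$$
So Itô's formula $dg_j=-g_j^2(dx_j-\dot z\,dt)+\frac2Ng_j^3\,dt$ becomes
$$dg_j=-(\mathcal L_0g)_j\,dt+g_j^2\Big(\frac1N\sum_lg_l-m(E)+\frac{g_j}N\Big)dt-\sqrt{2/N}\,g_j^2\,d\beta_j.\tag{19}$$
Take imaginary parts, and use (a) and $|g_j|^2=p_j/y$. This gives
$$dp_j=-(\mathcal L_0p)_j\,dt+O(\Lambda\delta\,p_j/y)\,dt+O(N^{-1/2}p_j/y)\,d\beta_j.$$
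Since $\mathcal L_0$ is symmetric and $u$ has no martingale part, for $q=0,1,2$ we obtain
$$d\langle u^q\rangle=\Big[-\mathbf 1_{q=2}\,\mathcal D+\big\langle(\mathcal L-\mathcal L_0)u^q\big\rangle+O(\Lambda^2\delta/y)\Big]dt+d\mathcal M_q.$$
The martingales $\mathcal M_q$ have quadratic variations satisfying
$$\frac{d[\mathcal M_q]}{dt}\le\frac C{N^3y^2}\sum_jp_j^2u_j^{2q}\le\frac{C\langle|u|^q\rangle^2}{Ny^2}\le\frac{C\Lambda^2\delta}y.$$

To bound the term with $\mathcal L-\mathcal L_0$, symmetrize in $j$ and $l$:
$$\big\langle(\mathcal L-\mathcal L_0)u^q\big\rangle=-\frac1{2N}\sum_{j\ne l}\frac{p_j-p_l}{\xi_{jl}}\cdot\frac{u_j^q-u_l^q}{u_j-u_l}\cdot d_{jl}.$$
Let $r_{jl}=\max(r_j,r_l)$. Since $|r_j-r_l|\le|\xi_{jl}|$, the first quotient has modulus at most $2(p_j+p_l)/r_{jl}$. The second quotient stands for $0$, $1$ or $u_j+u_l$, so by (b) its modulus is at most $2\Lambda r_{jl}/y$. The whole expression is therefore at most $4\Lambda\delta\mathcal D$ in modulus.

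Itô's product rule now gives, for a martingale $\mathcal M$,
$$dV=\Big[-\mu\mathcal D+O\big(\Lambda^3\delta(\mathcal D+1/y)\big)\Big]dt+d\mathcal M.\tag{20}$$
The quadratic variation of $\mathcal M$ is bounded up to time $\tau$.

**Step 3: a Poincaré inequality.** We have $|\xi_{jl}|\le2r_{jl}$. By (b), also $|\zeta_{jl}|\le|\xi_{jl}|+2\Lambda\delta r_{jl}\le3r_{jl}$. Moreover $p_jp_lr_{jl}^2=y\max(p_j,p_l)$. Hence
$$V=\frac1{2N^2}\sum_{j\ne l}p_jp_l(u_j-u_l)^2=\frac12\sum_{j\ne l}p_jp_l\,\xi_{jl}\zeta_{jl}\,d_{jl}\le3y\sum_{j\ne l}(p_j+p_l)d_{jl}=6y\mathcal D.\tag{21}$$
The constant in (21) contains no factor $N^\varepsilon$. This is what produces a polynomial decay.

**Step 4: conclusion.** We have $\dot y=-\mu$ and $\Lambda^3\delta\to0$. By (20) and (21), the drift of $y^{-1/12}V$ is at most
$$y^{-1/12}\Big(\frac{\mu V}{12y}-\mu\mathcal D+C\Lambda^3\delta\Big(\mathcal D+\frac1y\Big)\Big)\le y^{-1/12}\Big(-\frac\mu4\mathcal D+\frac{C\Lambda^3\delta}y\Big).$$
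Integrate from $T/2$ to $\tau$ and take expectations. On the event $\tau>T/2$, the initial values satisfy $V\le2\Lambda$ and $y\ge\mu T/2$. The final value of $V$ is nonnegative. Therefore
$$\mathbb E\int_{T/2}^\tau y^{-1/12}\mathcal D\,dt\le C\Lambda T^{-1/12}+C\Lambda^3\delta\,y_*^{-1/12}.$$
On $[T-y_*,T]$ we have $y\le2y_*$, so
$$\mathbb E\int_{T-y_*}^T\mathbf 1_{t<\tau}\,\mathcal D\,dt\le C\Lambda^3\big((y_*/T)^{1/12}+\delta\big)\le C\Lambda^3N^{-3/400}.\tag{22}$$

For $t<\tau$ in this interval and $k\le j<k+n$, bound (d) gives $p_j\ge1/(4y_*)$ and $N^2\xi_{j,j+1}\zeta_{j,j+1}\le4\Lambda^2$. Thus
$$\sum_{j=k}^{k+n-1}(u_{j+1}-u_j)^2\le4\Lambda^2\sum_{j=k}^{k+n-1}d_{j,j+1}\le16\Lambda^2y_*\mathcal D.$$
By (22), some deterministic $t\in[T-y_*,T)$ satisfies
$$\mathbb E\Big[\mathbf 1_{t<\tau}\sum_{j=k}^{k+n-1}(u_{j+1}-u_j)^2\Big]\le C\Lambda^5N^{-3/400}=CN^{-1/200}.$$

Now $u_{j+1}-u_j$ is $N$ times the difference between the $j$-th gaps of $x(t)$ and $x'(t)$. Since $O$ is bounded and Lipschitz, and $\mathbb P(\tau<T)\le N^{-10}$,
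$$|\mathbb E\Phi(\theta_tH_s)-\mathbb E\Phi(\theta_tU)|\le CN^{-1/400}.$$
By (4), removing the factor $\theta_t$ costs $O(T)$. ∎

## 6. End of the proof

**Proof of Theorem 1.** Take $s$ from Proposition 4 and apply Proposition 3 at time $s$. This gives (5) and proves the real case.

In the complex case the two quoted results also hold, with noise coefficient $\sqrt{1/N}$ in (3). Take $U$ to be a GUE matrix with variances $1/N$, and let $\partial_{ij}$ be the Wirtinger derivative in $h_{ij}$. Because $\mathbb Eh_{ij}^2=0$, the main term in (7) is $s_{ij}\mathbb E\,\partial_{ji}f$. The remainder is bounded in the same way by the second derivatives in that entry. The other changes are as follows.

* In Section 3, the last term of (12) is absent, so $D'=0$.
* In Section 4, $\sigma_{ij}=1/N-s_{ij}$, and $\sum_{i\le j}\sigma_{ij}\partial_{ij}^2$ becomes $\sum_{i,j}\sigma_{ij}\partial_{ij}\partial_{ji}$. Formula (16) becomes $\partial_{ij}f_x=-\pi^{-1}(\operatorname{Im}G)_{ji}$ and $\partial_{ij}\partial_{ji}f_x=\pi^{-1}\operatorname{Im}(G_{ii}G_{jj})$. This leads to the same bound (18).
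* In Section 5, $\theta_t^2=1+t$, and the term $g_j/N$ in (19) is absent.

All the estimates are unchanged. ∎

The second theorem of [BEYY] also follows from Lemma 2.

**Corollary 5 (QUE).** *Let $H$ be admissible and let $Y$ be Hermitian with $\|Y\|\le N^{-3/4}$. Let $\psi$ be a unit eigenvector for the $k$-th eigenvalue of $H+Y$, where $k\in[\kappa N,(1-\kappa)N]$. For deterministic $a\in[-1,1]^N$,*
$$\mathbb E\Big|\sum_ia_i\Big(|\psi(i)|^2-\frac1N\Big)\Big|^2\prec N^{-1/4}.$$

*Proof.* The sum equals $\psi^*B\psi$, where $B=\operatorname{diag}(a)-\frac1N\sum_ia_i$. By (2) and Weyl's inequality, $\|(H-E)\psi\|\le3\eta$ outside a negligible event. Then
$$|\psi^*B\psi|\le\|R^{1/2}BR^{1/2}\|\;\psi^*R^{-1}\psi\le4\eta\|B\|_R.$$
Lemma 2 finishes the proof. ∎

Taking $Y$ diagonal and applying Chebyshev's inequality gives [BEYY, Theorem 2.2].
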